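# A characterization of the stronger relation for graph covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph $A$ is *stronger* than a graph $B$ if every simple graph that covers $A$ also covers $B$. Here $A$ and $B$ may have multiple edges, loops and semi-edges. A simple cover of $A$ that does not cover $B$ is called a generalized snark, since ordinary snarks arise in this way from two one-vertex graphs.

We determine the relation for all pairs of connected graphs. If $A$ has minimum degree at least three, then $A$ is stronger than $B$ if and only if $A$ semi-covers $B$, that is, covers it with the extra freedom of sending semi-edges to loops. Otherwise there are generalized snarks of arbitrarily large girth. Vertices of smaller degree are handled by a reduction.

It follows that the relation is decidable, and in fact NP-complete, and that it is a partial order on connected graphs of average degree greater than two. We also show that $H$-Cover on simple inputs is polynomially equivalent to deciding which graphs are stronger than $H$. The main tool is a short linear-algebraic construction of vertex-splitting gadgets that works for every target.

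**Keywords:** graph cover, covering projection, semi-edges, semi-cover, generalized snarks, girth, complexity

## 1 Introduction

A covering projection is a graph homomorphism that is bijective on the edge ends at every vertex. Abello, Fellows and Stillwell [1] asked for the complexity of the following problem for each fixed graph $H$.

> **Problem:** $H$-Cover
> **Input:** A graph $G$.
> **Question:** Does $G$ cover $H$?

Semi-edges, which have only one end, entered this study in [3]. They turn edge colorings and matchings into covering problems. Let $F(s,l)$ be the one-vertex graph with $s$ semi-edges and $l$ loops. A simple cubic graph covers $F(3,0)$ exactly when it is 3-edge-colorable. It covers $F(1,1)$ exactly when it has a perfect matching.

The Strong Dichotomy Conjecture [5] asserts that $H$-Cover is always either polynomial for arbitrary inputs or NP-complete for simple ones. Bok, Fiala, Jedličková and Kratochvíl [4] confirmed it for trees made regular by adding semi-edges. Klavík, Klavíková and Kratochvíl [8] recently proved it for all connected targets without semi-edges.

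The conjecture raises a structural question: how much of a graph can be seen from its simple covers? Bok et al. [6] made this precise.

**Definition.** Let $A$ and $B$ be connected graphs. Then $A$ is *stronger* than $B$, written $A\triangleright B$, if every simple graph that covers $A$ also covers $B$. A simple cover of $A$ that does not cover $B$ is a *generalized snark* for $(A,B)$.

If $A$ covers $B$, then $A\triangleright B$. The converse fails: $F(3,0)\triangleright F(1,1)$, because a color class is a perfect matching. Snarks show that $F(1,1)$ is not stronger than $F(3,0)$. The definition quantifies over infinitely many graphs, so it is not evident that the relation is decidable.

Kratochvíl conjectured that $A\triangleright B$ means ordinary covering when $A$ has no semi-edges. Kratochvíl and Nedela [10] introduced semi-covering projections, which may send semi-edges to loops, and settled the targets $B=F(3,0)$ and $B=F(1,1)$. Problem 8 of [6] asks whether two graphs can be stronger than each other although neither covers the other.

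### Our results and motivation

We show that sending semi-edges to loops is the only reason why a graph can be stronger than a graph it does not cover.

**Theorem 1.** *Let $A$ and $B$ be connected graphs, let $A$ have minimum degree at least $3$, and let $g\ge3$. The following are equivalent.*

1. *$A\triangleright B$.*
2. *Every simple cover of $A$ of girth at least $g$ covers $B$.*
3. *$A$ semi-covers $B$.*

The equivalence of the first two statements is an analogue, for all pairs $(A,B)$, of Kochol's theorem on snarks of large girth [9]. Unlike his snarks, our graphs have small edge cuts. It is also a covering analogue of the sparse incomparability lemma of Nešetřil and Rödl [15].

Small degrees require two constructions. The *skeleton* $\operatorname{sk}(A)$ arises by removing pendant trees and suppressing vertices of degree two, with the removed parts recorded as colors (Section 5). The graph $A^\odot$ is $A$ itself if $A$ has no semi-edges. Otherwise it consists of two copies of $A$, with the two copies of each semi-edge joined into an edge.

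**Theorem 2.** *Let $A$ and $B$ be connected graphs.*

1. *If $A$ has average degree greater than $2$, then $A\triangleright B$ if and only if $B$ has average degree greater than $2$ and $\operatorname{sk}(A)$ semi-covers $\operatorname{sk}(B)$.*
2. *If $A$ has average degree at most $2$, then $A\triangleright B$ if and only if $A^\odot$ covers $B$.*

*Whenever $A$ is not stronger than $B$, there are generalized snarks for $(A,B)$ of arbitrarily large girth.*

Theorem 2 answers Problem 8 of [6]: such pairs exist, but not with average degree above two (Corollary 14). The construction also identifies what is lost when $H$-Cover is restricted to simple inputs.

> **Problem:** Stronger-than-$H$
> **Input:** A graph $A$.
> **Question:** Is every component of $A$ stronger than $H$?

**Theorem 3.** *Let $H$ be a connected graph of average degree greater than $2$, and let $g\ge3$. The following problems are polynomially equivalent:*

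- *Stronger-than-$H$;*
- *$H$-Cover for simple inputs;*
- *$H$-Cover for simple inputs of girth at least $g$.*

*If no color of $\operatorname{sk}(H)$ occurs on both a loop and a semi-edge, they are also equivalent to $H$-Cover for arbitrary inputs.*

The case of Theorem 1 in which $A$ has no semi-edges is the easy one. It needs only Lemma 10, and it is close in spirit to the passage to simple inputs in [8, Theorem 7.8]. There each edge is replaced by a gadget with two ends. A semi-edge would need a gadget with one end, which parity can forbid: no cubic graph with a bridge covers $F(3,0)$. We instead force the two ends of a lifted semi-edge to have the same image.

Our gadgets are obtained by splitting a vertex, an idea of Kratochvíl, Proskurowski and Telle [11]. Such gadgets are used in [4, 5] for regular edge-colorable targets, and are constructed in [8] for a large class of targets without semi-edges. We need them for every target, and inside the covers of a prescribed graph $A$. Lemma 9 obtains them from a conservation law that generalizes the Parity Lemma for edge colorings. The finite graph carrying this law is assembled by counting, as in the common cover theorems [2, 13].

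Section 2 contains the definitions and standard facts, and Section 3 the gadgets. Theorems 1, 2 and 3 are proved in Sections 4, 5 and 6.

## 2 Preliminaries

A *graph* $G$ has a finite vertex set $V(G)$ and a finite set $D(G)$ of *darts*. Each dart $d$ has an initial vertex $\iota(d)$ and a *reverse* $\bar d$, and reversal is an involution. The *head* of $d$ is $h(d)=\iota(\bar d)$.

A dart with $\bar d=d$ is a *semi-edge*. Otherwise $\{d,\bar d\}$ is an *edge*, and it is a *loop* if $h(d)=\iota(d)$. We write $\operatorname{St}(v)=\iota^{-1}(v)$ and $\deg v=|\operatorname{St}(v)|$.

A graph is *ordinary* if it has no semi-edges. Loops and pairs of parallel edges count as cycles of lengths 1 and 2. Thus an ordinary graph is *simple* exactly when its girth is at least 3.

In Sections 2–4 darts are colored. The colors carry an involution $\gamma\mapsto\gamma^*$, and if $d$ has color $\gamma$, then $\bar d$ has color $\gamma^*$. A color is *symmetric* if $\gamma=\gamma^*$. Uncolored graphs have a single symmetric color.

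In an *open graph* some darts may be *dangling*, which means that they have no reverse. A vertex with a dangling dart is a *boundary vertex*. Deleting a vertex $w$ and its darts from a graph $M$ gives an open graph $M-w$, in which the reverses of the deleted darts dangle.

**Definition 4.** Let $P$ be an open graph and $B$ a graph. A *covering projection* $f\colon P\to B$ maps vertices to vertices and darts to darts so that

- colors are preserved,
- $\operatorname{St}(z)$ is mapped bijectively onto $\operatorname{St}(f(z))$ for every vertex $z$, and
- $f(\bar d)=\overline{f(d)}$ for every dart $d$ that is not dangling.

A *semi-covering projection* from a graph $A$ to $B$ is defined in the same way, with one change. For a semi-edge $s$ of $A$, the last condition is replaced by $h(f(s))=\iota(f(s))$.

So a semi-covering projection sends each semi-edge to a semi-edge or to a dart of a loop.

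An *open cover* of $A$ is an open graph without semi-edges, together with a covering projection $p$ to $A$. Its vertices and darts *lie over* their images. A *star over $v$* is a single vertex over $v$ with all its darts dangling. We may *join* two distinct dangling darts lying over $d$ and $\bar d$ by declaring them reverse to each other. The result is again an open cover.

The *degree partition* of a graph is the coarsest vertex partition with the following property: any two vertices of a block have equally many darts of each color with heads in each block. The *type* of a dart $d$ consists of its color and the blocks of $\iota(d)$ and $h(d)$. The next fact is standard, and follows by induction on the rounds of color refinement.

**Observation 5.** *Take the degree partition of a disjoint union of graphs. It restricts to the degree partition of each of them, and covering projections between them preserve types.*

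**Proposition 6.** *Every open cover of a graph $A$ can be completed to an ordinary cover of $A$ by adding stars and joining dangling darts.*

*Proof.* Add stars until the same even number of vertices lies over each vertex of $A$. If $d\ne\bar d$, equally many dangling darts lie over $d$ and over $\bar d$. Over a semi-edge the number of dangling darts is even. Hence all dangling darts can be joined in pairs. ∎

**Proposition 7.** *An ordinary graph $G$ of maximum degree at most $\Delta$ has a simple cover of girth at least $g$ whose fold number depends only on $\Delta$ and $g$.*

*Proof.* Free groups are residually finite. So there is a finite group $\Gamma$ with $2\Delta$ generators that satisfy no nonempty reduced relation of length less than $g$.

Assign generators to the edges greedily, so that distinct edges sharing a vertex get distinct generators. Label the two darts of each edge by its generator and the inverse, and write $x(d)$ for the label of $d$. Take vertices $V(G)\times\Gamma$ and darts $D(G)\times\Gamma$, and let the reverse of $(d,a)$ be $(\bar d,a\,x(d))$. This graph covers $G$. Each of its cycles spells a nonempty reduced relation, so it has length at least $g$. ∎

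The following proposition is the easy direction of Theorem 1; compare [10].

**Proposition 8.** *If $A$ semi-covers $B$, then every ordinary cover of $A$ covers $B$.*

*Proof.* Let $p\colon G\to A$ be a covering projection with $G$ ordinary. Let $\varphi\colon A\to B$ be a semi-covering projection, and put $\psi=\varphi\circ p$.

Fix a vertex $b$ of $B$ with $l$ loops of a symmetric color $\gamma$. The set of darts that $\psi$ sends to these loops is closed under reversal. It forms an ordinary $2l$-regular graph on $\psi^{-1}(b)$. By Petersen's theorem this graph splits into $l$ 2-factors. Orient their cycles, and redefine $\psi$ so that the $i$-th factor winds around the $i$-th loop. Do this for all $b$ and $\gamma$.

For every other dart $x$, either $p(x)$ is not a semi-edge, or both $p(x)$ and $\psi(x)$ are semi-edges. In both cases $\psi(\bar x)=\overline{\psi(x)}$ already holds. ∎

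## 3 Gadgets

Throughout this section $B$ is an arbitrary graph and $g\ge3$.

**Lemma 9.** *Let $A$ have minimum degree at least $2$ and maximum degree $\Delta$. There is a simple cover $M$ of $A$ of girth at least $g$ with the following property. Over every $v\in V(A)$ lies a vertex $w_v$ such that every covering projection $M-w_v\to B$ extends to a covering projection $M\to B$. The fold number of $M$ depends only on $B$, $\Delta$ and $g$.*

*Proof.* Fix a prime $q>\Delta$. Put $m=\Delta|D(B)|$, and let $X$ be the group of all functions $D(B)\to\mathbb Z_q^m$.

A *weighting* of a vertex $u$ of $A$ is a family $t=(t_d)_{d\in\operatorname{St}(u)}$ of elements of $X$. It is *balanced* if
$$\sum_{d\in\operatorname{St}(u)}t_d(\beta(d))=0$$
for every $b\in V(B)$ and every bijection $\beta\colon\operatorname{St}(u)\to\operatorname{St}(b)$. The balanced weightings of $u$ form a group $L_u$.

*Scalar* weightings are defined in the same way, with values in $\mathbb Z_q$. An element of $L_u$ is an $m$-tuple of balanced scalar weightings. These form a vector space of dimension at most $m$. So $L_u$ contains a *generic* element, one whose $m$ coordinates span that space.

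*Claim 1. For each $d\in\operatorname{St}(u)$, the homomorphism $t\mapsto t_d$ maps $L_u$ onto $X$.*

Given $x\in X$, choose $d_0\in\operatorname{St}(u)\setminus\{d\}$. Put $t_{d'}=x$ for all $d'\ne d_0$, and
$$t_{d_0}(e)=x(e)-\sum_{e'\in\operatorname{St}(\iota(e))}x(e').$$
This weighting is balanced and has $t_d=x$, which proves the claim.

We now build $M$. Let $N=2|X|^\Delta$, which is a multiple of every $|L_u|$. For each $u\in V(A)$ and each $t\in L_u$, take $N/|L_u|$ stars over $u$ carrying the weighting $t$. By Claim 1, for every dart $d$ of $A$ and every $x\in X$, exactly $N/|X|$ darts over $d$ carry $x$. This number is even.

Define $x^\dagger(e)=-x(\bar e)$. The map $(d,x)\mapsto(\bar d,x^\dagger)$ is an involution. Join the darts over $d$ that carry $x$ to the darts over $\bar d$ that carry $x^\dagger$. At a fixed point of the involution, join the darts in pairs among themselves. This gives an ordinary cover of $A$.

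Let $M$ be the cover of this graph given by Proposition 7, and lift the weightings to $M$. Every vertex of $M$ then has a balanced weighting, and
$$t_{\bar y}(\bar e)=-t_y(e)\qquad\text{for all }y\in D(M),\ e\in D(B).\tag{1}$$
Let $w=w_v$ be a vertex over $v$ with a generic weighting.

Let $f\colon M-w\to B$ be a covering projection. For $y\in\operatorname{St}(w)$ put $e_y=\overline{f(\bar y)}$. This is defined because $M$ has no loops.

*Claim 2. Every balanced scalar weighting $\tau$ of $w$ satisfies $\sum_{y\in\operatorname{St}(w)}\tau_y(e_y)=0$.*

Sum $t_y(f(y))$ over all darts $y$ of $M-w$. Grouping the terms by vertices shows that the sum is zero. By (1), the two darts of each edge cancel. Only the dangling darts remain, and by (1) they contribute $-\sum_{y\in\operatorname{St}(w)}t_y(e_y)$. So this last sum vanishes in every coordinate. The claim follows since the weighting of $w$ is generic.

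We apply Claim 2 twice. Fix $y_0\in\operatorname{St}(w)$. Let $b=\iota(e_{y_0})$, and let $\chi$ be the indicator function of $\operatorname{St}(b)$.

First take $y\ne y_0$. Put $\tau_{y_0}=\chi$ and $\tau_y=-\chi$, and let the other functions be zero. This weighting is balanced, so $\chi(e_y)=1$. Hence all darts $e_y$ lie in $\operatorname{St}(b)$.

Next take $e\in\operatorname{St}(b)$, with indicator function $\chi_e$. Put $\tau_{y_0}=\chi_e-\chi$, and $\tau_y=\chi_e$ for $y\ne y_0$. This weighting is balanced too. So the number of darts $y$ with $e_y=e$ is congruent to $1$ modulo $q$. That number is at most $\Delta<q$, so it equals $1$.

Thus $y\mapsto e_y$ is a color-preserving bijection $\operatorname{St}(w)\to\operatorname{St}(b)$. Setting $f(w)=b$ and $f(y)=e_y$ gives the required extension. ∎

The first consequence is that loops, parallel edges and short cycles can be simulated.

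**Lemma 10.** *Let $A$ have minimum degree at least $2$, and let $G_0$ be an ordinary cover of $A$. There is a simple cover $G$ of $A$ of girth at least $g$ such that, if $G$ covers $B$, then $G_0$ covers $B$.*

*Proof.* Let $\{x,\bar x\}$ be an edge of $G_0$, with $x$ over $d\in\operatorname{St}(v)$. Take a new copy of the graph $M$ from Lemma 9, and let $y$ be the dart over $d$ at $w=w_v$. Cut the edges $\{x,\bar x\}$ and $\{y,\bar y\}$. Join $x$ to $\bar y$, and $\bar x$ to $y$. In this proof the names $\bar x$ and $\bar y$ keep their meaning from before the cut.

Doing this for every edge of $G_0$ gives a cover $G$ of $A$. Each cycle of $G$ lies inside one copy of $M$, or crosses some copy along a path between the ends of its cut edge. So $G$ has girth at least $g$.

Let $f\colon G\to B$ be a covering projection, and consider one copy of $M$. The restriction of $f$ to $M-w$ extends to a covering projection $f'\colon M\to B$. The maps $f$ and $f'$ agree on all darts at $w$ other than $y$, and there is at least one such dart. Hence they agree on $w$, and by bijectivity on $y$ as well.

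Therefore $f(\bar y)=\overline{f(y)}$, and so $f(\bar x)=\overline{f(x)}$. The restriction of $f$ to the vertices and darts of $G_0$ is thus a covering projection. ∎

The second consequence lets us give the same image to many vertices of one fiber.

**Lemma 11.** *Let $A$ have minimum degree at least $3$, and let $P$ be an open cover of $A$ with projection $p$. Then $P$ can be completed to an ordinary cover $G_0$ of $A$ with the following property. For every covering projection $f\colon G_0\to B$ there is a map $\alpha\colon V(A)\to V(B)$ such that*
$$f(z)=\alpha(p(z))\quad\text{for every boundary vertex $z$ of $P$.}$$

*Proof.* Fix $v\in V(A)$, and let $Q=M-w_v$. For each $d\in\operatorname{St}(v)$, the dart over $d$ at $w_v$ leaves a dangling reverse in $Q$. We call it the *$d$-socket*.

By Lemma 9, a covering projection to $B$ maps all sockets of a copy of $Q$ to darts with a common head. Call this head the *value* of the copy. If a vertex over $v$ is joined to the $d$-socket by its dart over $d$, its image equals the value. In particular, two copies joined in this way to the same vertex have the same value.

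Start with one copy of $Q$. We can create one more unused $d$-socket as follows. Choose distinct $d',d''\in\operatorname{St}(v)\setminus\{d\}$, and take a new star over $v$. Join its dart over $d'$ to an unused $d'$-socket. Join its dart over $d''$ to the $d''$-socket of a new copy of $Q$. The number of unused $d$-sockets grows by one, and for no other dart does the number of unused sockets drop.

Repeat until there are enough sockets. Then join every dangling dart of $P$ over a dart $d\in\operatorname{St}(v)$ to its own $d$-socket. All copies of $Q$ have the same value, which we take as $\alpha(v)$.

Do this for every $v$, and complete the result by Proposition 6. ∎

## 4 Graphs of minimum degree at least three

Theorem 1 follows from Proposition 8 and the next statement, which we prove for colored graphs.

**Theorem 12.** *Let $A$ and $B$ be connected, let $A$ have minimum degree at least $3$, and let $g\ge3$. There is a simple cover $G$ of $A$ of girth at least $g$ such that $G$ covers $B$ if and only if $A$ semi-covers $B$.*

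*Proof.* By Proposition 8 and Lemma 10, it suffices to find an ordinary cover $G_0$ of $A$ that covers $B$ only if $A$ semi-covers $B$. If $A$ is ordinary, take $G_0=A$. From now on $A$ has a semi-edge.

For a set $E\subseteq D(A)$ closed under reversal, define an open cover $A[E]$ as follows.

- Take a copy of all vertices and darts of $A$. Write $v^E$ and $d^E$ for the copies of $v$ and $d$.
- Keep the edges contained in $E$, and let all darts outside $E$ dangle.
- For each semi-edge $s\in E$, add a new star $z_s$ over $\iota(s)$, and join its dart over $s$ to $s^E$.

Each $z_s$ is a boundary vertex. So is $v^E$ whenever $\operatorname{St}(v)\not\subseteq E$.

We will choose $P$ as a disjoint union of such pieces and of some trees, and take $G_0$ from Lemma 11. Suppose that $f\colon G_0\to B$ is a covering projection, and let $\alpha$ be the corresponding map.

*Claim. Suppose that $D(A)$ is partitioned into classes closed under reversal, and that $P$ contains $A[E]$ for each class $E$. Put $\varphi(d)=f(d^E)$, where $E$ is the class of $d$. Assume that*

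*(a) darts of different classes at the same vertex have different images under $\varphi$, and*

*(b) every vertex with a semi-edge has darts in at least two classes.*

*Then $\varphi$ extends to a semi-covering projection $A\to B$.*

*Proof of the claim.* If $v$ has darts in at least two classes, then $v^E$ is a boundary vertex for every class $E$. In this case put $\varphi(v)=\alpha(v)$. If all darts at $v$ lie in one class $E$, put $\varphi(v)=f(v^E)$. In both cases $\varphi(v)=f(v^E)$ for every class $E$ meeting $\operatorname{St}(v)$.

Hence $\varphi$ maps $\operatorname{St}(v)$ into $\operatorname{St}(\varphi(v))$, and these sets have the same size. The map is injective on each class, because $f$ is injective at $v^E$. By (a) it is bijective. It preserves colors and commutes with reversal on edges.

Finally, let $s$ be a semi-edge at $v$. By (b), the dart $\varphi(s)$ starts at $\alpha(v)$. Its head is $f(z_s)=\alpha(v)$. This proves the claim.

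Call $A$ *homogeneous* if it is regular and all its darts have the same color.

*Case 1: $A$ is not homogeneous.* Put two darts in the same class if their types are equal or reverse to each other. Let $P$ consist of the pieces $A[E]$ for these classes. By Observation 5, $\varphi$ preserves types, which gives (a).

Suppose that (b) fails at a vertex $v$ in a block $W$ of the degree partition. Then all darts at $v$ have the type of a semi-edge at $v$. So they have one color and their heads lie in $W$. The same then holds at every vertex of $W$. As $A$ is connected, $W=V(A)$, and $A$ is homogeneous, a contradiction. The claim applies.

*Case 2: $A$ is homogeneous and $B$ has one vertex.* Take $P=A[D(A)]$. The restriction of $f$ to the copy of $A$ is a semi-covering projection, since every dart of $B$ has its head at its initial vertex.

*Case 3: $A$ is homogeneous and $B$ has at least two vertices.* Let $P$ contain $A[E]$ for every set $E$ closed under reversal. Let it also contain a tree $S_v$ for each vertex $v$. This tree consists of a central star over $v$, with each of its darts joined to a new star. These new stars are boundary vertices.

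The graph $B$ is connected and covered by $G_0$, so it is regular. Let $s$ be a semi-edge of $A$. In $A[\{s\}]$, both ends of $s^{\{s\}}$ are boundary vertices over $\iota(s)$. They have the same image, so $B$ has a loop or a semi-edge.

We show that $\alpha(h(d))$ is not constant on $\operatorname{St}(v)$ for any $v$. Suppose that it is constantly $b'$, and let $b$ be the image of the center of $S_v$. Then all darts at $b$ have head $b'$. If $b=b'$, then $B$ has one vertex. If $b\ne b'$, regularity and connectivity show that $B$ consists of parallel edges between $b$ and $b'$. Both outcomes are impossible.

Now classify the darts $d$ by the unordered pair $\{\alpha(\iota(d)),\alpha(h(d))\}$. Every vertex has darts in at least two classes, so (b) holds. It also follows that, for each class $E$, all vertices of $A[E]$ are boundary vertices. Hence $\varphi(d)$ has head $\alpha(h(d))$ for every dart $d$. Darts of different classes at one vertex therefore have images with different heads, which gives (a). The claim applies again. ∎

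**Remark 13.** Fix $B$ and $g$, and bound the maximum degree of $A$. Then $M$ has size $O(|V(A)|)$, and outside Case 3 the graph $P$ has polynomially many pieces. So outside Case 3, the graph $G$ can be constructed in polynomial time.

## 5 Vertices of small degree

We use the reduction of Kratochvíl, Proskurowski and Telle [12], and spell it out to account for semi-edges. In this section $A$ and $B$ are uncolored. A covering projection onto a connected graph preserves the average degree $|D|/|V|$.

Let $G$ be connected with $|D(G)|\ge2|V(G)|$. Repeatedly delete a vertex of degree one together with its edge. This does not change $|D|-2|V|$, and it ends with a graph of minimum degree at least two, the *core*. Each core vertex $u$ is the root of a tree $T_u$ formed by the deleted edges. Color each core dart $d$ by the isomorphism types of $T_{\iota(d)}$ and $T_{h(d)}$.

A walk $d_1,d_2,\dots$ is *non-backtracking* if $d_{i+1}\ne\bar d_i$ for all $i$. The core darts are exactly those on two-way infinite non-backtracking walks. Hence a covering projection maps core onto core, and maps each $T_u$ isomorphically onto the tree at the image of $u$. Conversely, every covering projection of colored cores extends over the trees.

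If $|D(G)|>2|V(G)|$, the core has *branch vertices*, those of core degree at least three. The *skeleton* $\operatorname{sk}(G)$ consists of the branch vertices and the core darts at them. From such a dart $d_1$, follow the unique non-backtracking walk $d_1,\dots,d_k$ in the core until it first arrives at a branch vertex. In the skeleton, the reverse of $d_1$ is $\bar d_k$. The color of $d_1$ is the sequence of isomorphism types of the $k+1$ rooted trees met along the walk. The involution on colors reverses sequences.

The skeleton has minimum degree at least three, and it has the following properties.

- **(S1)** The graph $G$ is ordinary if and only if $\operatorname{sk}(G)$ is. Indeed, one of these walks is its own reverse exactly when it turns back along a semi-edge.
- **(S2)** The graph $G$ covers $B$ if and only if $\operatorname{sk}(G)$ covers $\operatorname{sk}(B)$. A projection restricts to the skeletons. Conversely, every core dart occupies exactly one position in exactly one walk, so a projection of skeletons extends along the walks and then over the trees.
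- **(S3)** Every simple cover of $\operatorname{sk}(A)$ is the skeleton of a simple cover of $A$ of at least the same girth. To obtain it, replace each edge by the path and trees recorded in its color.

*Proof of Theorem 2.* By Propositions 6 and 7, the graph $A$ has simple covers of arbitrarily large girth. If the average degrees of $A$ and $B$ differ, none of them covers $B$, and the stated criteria fail as well. So assume that the average degrees are equal.

Suppose that they exceed two. If $\operatorname{sk}(A)$ semi-covers $\operatorname{sk}(B)$, then $A\triangleright B$ by (S1), (S2) and Proposition 8. Otherwise Theorem 12, (S2) and (S3) give generalized snarks of arbitrarily large girth.

Now suppose that the average degree is at most two. If $A$ has $\sigma$ semi-edges and cycle rank $r$, then
$$|D(A)|-2|V(A)|=2r+\sigma-2.$$
So $A$ is a tree with at most two semi-edges, or it is ordinary and has exactly one cycle.

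Every connected ordinary cover of $A$ covers $A^\odot$. This is trivial for $\sigma=0$. For $\sigma=1$ the only such cover is $A^\odot$. For $\sigma=2$ such a cover is a ring of copies of the tree, linked alternately by lifts of the two semi-edges. The number of copies is even, and we map them alternately to the two halves of $A^\odot$. Hence $A\triangleright B$ whenever $A^\odot$ covers $B$.

Suppose that $A^\odot$ does not cover $B$. If $A^\odot$ is a tree, it is itself a generalized snark without cycles. Otherwise its core is a cycle. Apply Lemma 10 with this colored cycle as both $A$ and $G_0$, and with the colored core of $B$ as the target. Putting the trees back gives a generalized snark of girth at least $g$. ∎

**Corollary 14.** *On connected graphs of average degree greater than $2$, the relation $\triangleright$ is a partial order up to isomorphism. There are two graphs of average degree $2$ that are stronger than each other although neither covers the other.*

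*Proof.* Reflexivity is clear. For transitivity, a simple cover of $A$ that covers $B$ is a simple cover of $B$.

A semi-covering projection to a connected graph is surjective, since its image is closed under adjacency. If $A\triangleright B$ and $B\triangleright A$, the semi-covering projections between the skeletons are therefore bijective on vertices, and hence on darts. Under such a bijection the preimage of a semi-edge is a semi-edge. So both skeletons have equally many semi-edges, and no semi-edge is sent to a loop. The skeletons are thus isomorphic, and by (S2) so are $A$ and $B$.

For the second statement, take a path $u_1u_2u_3u_4$ with one semi-edge at each end. Form $A$ by attaching a leaf to each of $u_2$ and $u_3$. Form $B$ by attaching a leaf to each of $u_1$ and $u_4$. Then $A^\odot\cong B^\odot$, so each graph is stronger than the other. They have six vertices each and are not isomorphic, so neither covers the other. ∎

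## 6 Complexity

**Corollary 15.** *Given connected graphs $A$ and $B$, deciding whether $A\triangleright B$ is NP-complete.*

*Proof.* Theorem 2 provides certificates. A connected simple cubic graph is stronger than $F(3,0)$ if and only if it is 3-edge-colorable, and this property is NP-complete [14]. ∎

One case of Theorem 3 uses two known results.

**Proposition 16** (a special case of [8, Theorem 1.3]). *Let $K$ be a connected ordinary bipartite $d$-regular graph with $d\ge3$. If some vertex of $K$ has two distinct neighbors, then $K$-Cover is NP-complete for ordinary inputs.*

The graph $B\times K_2$ has vertices $V(B)\times\mathbb Z_2$ and darts $D(B)\times\mathbb Z_2$. The reverse of $(d,i)$ is $(\bar d,i+1)$.

**Proposition 17** ([7]; see also [4]). *Let $B$ be connected and not bipartite. An ordinary graph covers $B\times K_2$ if and only if it is bipartite and covers $B$.*

*Proof of Theorem 3.* A connected simple graph is stronger than $H$ exactly when it covers $H$. So each of the three listed problems is a restriction of the preceding one. It remains to reduce the first to the third. Put $B=\operatorname{sk}(H)$.

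Suppose first that $B$ is homogeneous, has at least two vertices, and has a loop or a semi-edge. Then $B\times K_2$ satisfies the assumptions of Proposition 16. By Proposition 17, $B$-Cover is NP-complete for ordinary inputs.

Given an ordinary input that is regular of the right degree, apply Lemma 10 with this input as both $A$ and $G_0$. In polynomial time we get an equivalent simple input of girth at least $g$. Replace its edges by the paths and trees recorded in the color of $B$. By (S2), the third problem is NP-hard. The first is in NP, so the required reduction exists.

For any other $B$, treat each component $A$ of the input separately. Answer no if its average degree is at most two, or if $\operatorname{sk}(A)$ has larger maximum degree than $B$.

Also answer no if the pair $(\operatorname{sk}(A),B)$ falls under Case 3 of Theorem 12. Indeed, a semi-covering projection would then force $B$ to be homogeneous and to have a loop or a semi-edge, which is the situation already treated.

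Otherwise Remark 13 and (S3) produce, in polynomial time, a simple graph of girth at least $g$ that covers $H$ if and only if $A\triangleright H$. Output the disjoint union of these graphs.

Finally, suppose that no color of $B$ occurs on both a loop and a semi-edge. Consider a component $A$ of an arbitrary input to $H$-Cover. Answer no if its average degree is at most two. Also answer no if $\operatorname{sk}(A)$ has a semi-edge whose color occurs on no semi-edge of $B$.

Otherwise every semi-covering projection $\operatorname{sk}(A)\to B$ is a covering projection. So $A$ covers $H$ if and only if $A\triangleright H$. Hence $H$-Cover reduces to Stronger-than-$H$. In the other direction, the second problem is a restriction of $H$-Cover. ∎

## 7 Concluding remarks

The relation $\triangleright$ is defined by infinitely many simple graphs, but Theorem 2 reduces it to the existence of one map between finite graphs. For minimum degree at least three, Petersen's 2-factor theorem accounts for the whole difference between being stronger and covering.

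Theorem 3 is not itself a dichotomy. It shows that NP-completeness passes from arbitrary inputs to simple inputs of large girth, unless the skeleton of the target has a loop and a semi-edge of the same color. This applies, for example, to the regular trees of [4]. For the excepted targets, it identifies the problem on simple inputs as the semi-covering problem. We do not classify the complexity of that problem here.

Our generalized snarks have 2-edge cuts and may have bridges. Bridges cannot always be avoided. Every bridgeless cubic graph has a perfect matching and so covers $F(1,1)$, yet not every cubic graph semi-covers $F(1,1)$. This leads to the following question.

**Problem 18.** For which pairs $(A,B)$ does there exist a bridgeless generalized snark, or a 3-edge-connected one?
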